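\documentclass[aip,cha,preprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact nonlinear threshold and order of the synchronization transition in delay coupled maps with stochastically switching links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Synchronized periodic orbits of a ring of $N$ delay coupled maps, whose sites are rewired with probability $p$ at each time step, are studied without averaging the network. An exact mean square criterion for the linearized network is derived for every $N$, every delay $\tau$ and every $p>0$. The main results are nonlinear. For $p=1$ we give necessary and sufficient conditions for stability with a basin and a convergence rate independent of $N$. One of these conditions cannot be detected by linearization. We also prove an amplitude equation which decides whether the transition is continuous. For the logistic map $4x(1-x)$ with $\tau=1$ and $p=1$, the synchronized period-2 orbit is stable uniformly in $N$ exactly when the coupling $\epsilon$ exceeds $\epsilon_c=(8-\sqrt{10})/9\approx0.5375$. The averaged network gives $1/2$, and published simulations give $0.535$. The transition is continuous. Just below $\epsilon_c$ the spatial variance is, to leading order, an explicit multiple of $\epsilon_c-\epsilon$ for a time exponential in $N$. The exact nonlinear stability range is also obtained for all $p$ close to one.
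\end{abstract}

\pacs{05.45.-a}
\maketitle

\begin{quotation}
Rapid random rewiring can lock a lattice of chaotic maps onto a common periodic orbit. The usual explanation replaces the switching network by its average. A site with only two inputs, however, feels fluctuations that survive however large the lattice is. A large lattice can also carry a few sites far from the orbit, where linearization says nothing. This paper takes both effects into account rigorously. It locates the onset of synchronization exactly and describes the weakly desynchronized state on the other side of the threshold.
\end{quotation}

\section{Introduction}

In many extended systems the signals between units arrive late, and the links that carry them change in time. Coupled map lattices with stochastic rewiring are a simple setting for both effects. Sinha~\cite{sinha} found that rewiring a ring of logistic maps at each step stabilizes the synchronized fixed point. Nag and Poria~\cite{nag} added a delay. For unit delay they obtained the stability range
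\begin{equation}\label{mf}
\frac{\Lambda-1}{\Lambda-1+p}\le\epsilon<1
\end{equation}
for a synchronized period-2 orbit with multiplier $-\Lambda^2$. Both calculations linearize an averaged network. For the logistic map with $p=1$, the simulations of Ref.~\onlinecite{nag} put the threshold at $0.535$, above the value given by (\ref{mf}).

Several theories go beyond averaging. Lu, Atay and Jost~\cite{lu} gave criteria for local synchronization under time varying coupling. Porfiri~\cite{porfiri1,porfiri2} derived exact mean square criteria for linearized networks of stochastically coupled maps, and slower switching was treated in Refs.~\onlinecite{golovneva,jeter}. Delayed networks with fluctuating links have been studied by simulation and by effective linear models~\cite{jimenez,dhuys}. The analytical criteria in these works rest on the variational equations, so they do not show that the basin survives as $N\to\infty$, nor what replaces an unstable orbit. Nonlinear results exist for switching much faster than the dynamics~\cite{hasler}, for globally coupled maps in the thermodynamic limit~\cite{balint,selley}, and for contracting limits of static graphs~\cite{sclosa}. They do not cover a sparse network that switches at the pace of the maps.

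In this work we treat the nonlinear switching network itself. Theorem~\ref{lin} adapts the second moment approach of Refs.~\onlinecite{porfiri1,porfiri2} to the delayed ring and replaces (\ref{mf}) by an exact criterion. The main contributions are Theorem~\ref{stab}, which characterizes nonlinear stability uniformly in $N$, and Theorem~\ref{trans}, which determines the order and amplitude of the transition. Theorem~\ref{logi} verifies all their hypotheses for the logistic map. It also covers the undelayed model of Ref.~\onlinecite{sinha}.

Section~\ref{model} describes the model. Section~\ref{results} contains the analysis, first for a general smooth map and then for the logistic map. Section~\ref{concl} concludes.

\section{\label{model}Model}

Let $f$ be a $C^4$ map of a compact interval $I$ into itself. On a ring of $N\ge3$ sites,
\begin{equation}\label{cml}
x_{t+1}(i)=(1-\epsilon)f(x_t(i))+\frac{\epsilon}{2}\big(x_{t-\tau}(\xi)+x_{t-\tau}(\xi')\big),
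\end{equation}
where $0<\epsilon<1$ and $\tau\ge0$. With probability $p\in(0,1]$ the site is rewired, and $\xi,\xi'$ are independent and uniform in $\{1,\dots,N\}$. Otherwise $(\xi,\xi')=(i-1,i+1)$. These choices are independent over sites and times.

Put $n=\tau+1$. An orbit $s_t$ of $f$ whose period $q$ divides $n$ is a synchronized solution of (\ref{cml}). We fix such an orbit, interior to $I$ and with nonzero multiplier. Time zero may be any of its phases. Define
\[
\Lambda=\Big|\prod_{t=0}^{q-1}f'(s_t)\Big|^{1/q},\qquad
\varsigma=\operatorname{sign}\prod_{t=0}^{n-1}f'(s_t),\qquad a=(1-\epsilon)\Lambda .
\]
The weights $w_0=1$, $w_{t+1}=w_t|f'(s_t)|/\Lambda$ have period $q$. The deviations $u_t(i)=(x_t(i)-s_t)/w_t$ lie in $J_t=(I-s_t)/w_t$ and obey
\begin{equation}\label{dev}
u_{t+1}(i)=g_t(u_t(i))+\frac{\epsilon}{2}\big(u_{t-\tau}(\xi)+u_{t-\tau}(\xi')\big),
\end{equation}
\[
g_t(u)=\frac{1-\epsilon}{w_{t+1}}\big[f(s_t+w_tu)-f(s_t)\big]
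=a_tu+\beta_tu^2+\gamma_tu^3+O(u^4),\qquad |a_t|=a.
\]

Write $\av{\cdot}$ for the average over sites, $m_t=\av{u_t}$ and $v_t=\av{u_t^2}-m_t^2$. The history $(u_t,\dots,u_{t-\tau})$ is measured by
\[
M_r(t)=\frac1n\sum_{j=0}^{\tau}\av{|u_{t-j}|^r},\qquad
d_t=M_2(t)^{1/2},\qquad D_t=\frac1n\sum_{j=0}^{\tau}v_{t-j}.
\]
Thus $d_t$ is the distance from the orbit and $D_t$ is the synchronization error. We write $\E_t$ for expectation given the past up to time $t$. Constants $C,c>0$ and $\rho<1$ may change from line to line. Unless $N$ is said to be fixed, they do not depend on $N$. The notation $A\asymp B$ means $cB\le A\le CB$.

We call the orbit \emph{uniformly stable} if there is $\delta>0$ such that
\begin{equation}\label{us}
\E\big[d_t^2\,;\ d_1,\dots,d_t\le\delta\big]\le C\rho^td_0^2
\end{equation}
for all large $N$, all $t$ and all histories with $d_0\le\delta$. Such histories may have a fixed positive fraction of the sites placed anywhere in $I$.

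\section{\label{results}Results}

\subsection{Linear Stability Analysis}

We first replace $g_t(u)$ by $a_tu$ and keep the links random. Multiply $u_t$ by signs $e_t$ with $e_{t+1}=e_t\operatorname{sign}a_t$. This turns the coefficients $a_t,\epsilon$ in (\ref{dev}) into $a,\varsigma\epsilon$. Define
\[
\frac1{1-az-yz^n}=\sum_{j\ge0}\Gamma_j(y)z^j,\qquad H(y)=\sum_{j\ge0}\Gamma_j(y)^2 .
\]
The sum $H(y)$ is finite exactly when the denominator has no zero in $|z|\le1$. Then $\Gamma_j$ decays exponentially, locally uniformly in $y$. Spatially constant perturbations therefore decay if and only if
\begin{equation}
H(\varsigma\epsilon)<\infty. \tag{L}
\end{equation}

Given the past, the inputs $\frac12(u_{t-\tau}(\xi)+u_{t-\tau}(\xi'))$ of different sites are independent. The input of site $i$ has variance
\[
p(1-p)\Big[\tfrac12\big(u_{t-\tau}(i-1)+u_{t-\tau}(i+1)\big)-m_{t-\tau}\Big]^2+\frac p2\,v_{t-\tau}.
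\]
Let $\hat u_t(\theta)$, $\theta=2\pi r/N$, be the unitary Fourier transform, and put
\[
W(\theta)=p(1-p)\cos^2\theta+\frac p2,\qquad y_\theta=\varsigma\epsilon(1-p)\cos\theta,\qquad
Y_t=\frac1N\sum_{\theta\ne0}W(\theta)\,\E|\hat u_t(\theta)|^2 .
\]
Then $Y_t\asymp\E v_t$. By Parseval's identity, the expected site average of the input variance is $Y_{t-\tau}$. By independence, each Fourier mode of the centered input has this same second moment. Centered inputs at different times are uncorrelated. Hence, for $\theta\ne0$,
\begin{equation}\label{mode}
\E|\hat u_t(\theta)|^2=|\E\hat u_t(\theta)|^2+\epsilon^2\sum_{j=0}^{t-1}\Gamma_j(y_\theta)^2\,Y_{t-n-j}.
\end{equation}
Here $\E\hat u_t(\theta)$ solves $X_{t+1}=aX_t+y_\theta X_{t-\tau}$. The same holds for $\theta=0$ with $\varsigma\epsilon$ in place of $y_\theta$.

Multiply (\ref{mode}) by $\lambda^tW(\theta)/N$ and sum over $\theta\neq0$ and $t\ge-\tau$. For $\hat Y=\sum_t\lambda^tY_t$ this gives the renewal equation
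\begin{equation}\label{ren}
\hat Y=\hat F+R_N(\lambda)\hat Y,\qquad
R_N(\lambda)=\frac{\epsilon^2}{N}\sum_{\theta\ne0}W(\theta)\sum_{j\ge0}\lambda^{j+n}\Gamma_j(y_\theta)^2 .
\end{equation}
The term $\hat F$ comes from the means and is positive when $D_0>0$.

Fix $N$. If $\E d_t^2\le C\rho^td_0^2$, then (L) holds, and (\ref{ren}) forces $R_N(\lambda)<1$ for $1\le\lambda<1/\rho$. Conversely, let $R_N(1)<1$. Each $H(y_\theta)$ in the sum is then finite, so for some $\lambda>1$ we have $R_N(\lambda)<1$ and $\hat F\le Cd_0^2$. The partial sums of $\hat Y$ are at most $\hat F/(1-R_N(\lambda))$. So $Y_t$ decays exponentially, and under (L) so does the mode $\theta=0$.

To make this uniform in $N$, put
\begin{equation}\label{R}
R=\epsilon^2\int_0^{2\pi}W(\theta)H(y_\theta)\,\frac{d\theta}{2\pi}.
\end{equation}
If $R_N(\lambda)<1$ for one $\lambda>1$ and all large $N$, Fatou's lemma in $j$ gives $R\le\lambda^{-n}<1$.

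Conversely, $R<\infty$ implies that $H(y_\theta)$ is finite for every $\theta$. Otherwise, since it is finite for almost every $\theta$, some polynomial $1-az-y_{\theta_0}z^n$ has a zero $e^{i\phi_0}$ on the unit circle. Parseval's identity then gives
\[
H(y_\theta)\ge c\int_0^{2\pi}\frac{d\phi}{(|\phi-\phi_0|+|\theta-\theta_0|)^2}\ge\frac{c}{|\theta-\theta_0|},
\]
which is not integrable. By compactness, $\Gamma_j(y_\theta)$ thus decays exponentially, uniformly in $\theta$. If $R<1$, the Riemann sums $R_N(\lambda)$ stay below a constant less than one for some $\lambda>1$ and all large $N$. We have proved the following.

\begin{theorem}\label{lin}
For fixed $N$, the linearized network satisfies $\E d_t^2\le C\rho^td_0^2$ if and only if (L) holds and $R_N(1)<1$. It does so with constants independent of large $N$ if and only if (L) holds and $R<1$.
\end{theorem}

The averaged theory asks only for (L) and the finiteness of every $H(y_\theta)$. Where that finiteness is lost, $R$ is already infinite.

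For $\tau=1$ the standard variance formula for a second order autoregression gives $H(y)=(1-y)/[(1+y)((1-y)^2-a^2)]$ on $-1<y<1-a$. When $\epsilon(1-p)<1-a$, partial fractions yield
\[
R=\epsilon^2p\sum_{j=1}^3\frac{r_j}{B_j}\Big[\frac12+\frac{(1-p)A_j}{A_j+B_j}\Big],\qquad
B_j=\sqrt{A_j^2-\epsilon^2(1-p)^2},
\]
with $(A_j)=(1,\,1-a,\,1+a)$ and $(r_j)=\big(\frac2{4-a^2},\frac1{4-2a},\frac1{4+2a}\big)$.

For $p=1$ and any delay, $H(0)=\sum_ja^{2j}$. So $R<1$ is equivalent to $\sigma<0$, where
\[
\sigma=(1-\epsilon)^2\Lambda^2+\epsilon^2/2-1 .
\]
If $\Lambda>1$, this means $\epsilon>\epsilon_c$, where the simple zero $\epsilon_c$ of $\sigma$ is
\begin{equation}\label{ec}
\epsilon_c=\frac{2\Lambda^2-\sqrt{2\Lambda^2+2}}{2\Lambda^2+1}.
\end{equation}

\subsection{Nonlinear Stability Analysis}

Finite disturbances can survive in a lattice where infinitesimal ones decay~\cite{politi}. We now identify the condition that excludes this here. Displace one site of a synchronized network by $u$ at time $t$. The site carries its own deviation forward, and it passes a copy to each site that reads it. This gives two moves,
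\[
(t,u)\mapsto(t+1,g_t(u)),\qquad (t,u)\mapsto(t+n,\epsilon u/2).
\]
For a word $\omega$ of $|\omega|$ moves, let $u^\omega$ be the final deviation and $\#\omega$ the number of copy moves. The condition is
\begin{equation}
|u^\omega|\le C\rho^{|\omega|}|u|\quad\text{for all } t,\ u\in J_t \text{ and }\omega. \tag{F}
\end{equation}
It does not follow from linear stability. For example, take $I=[0,1]$ and a fixed point $s$ with $f(\epsilon s)=0$. The first move then fixes $x=\epsilon s$, whatever the value of $f'(s)$.

\emph{Step 1: necessity.} Assume (\ref{us}). Scale the initial history to zero at fixed $N$ and $t$. The linearized network inherits the bound, so (L) holds and $R<1$.

Now let $p=1$, and let the history vanish except for $u_0(1)=u$. Then $nNd_0^2=u^2$. Each entry is read by a binomial $(2N,1/N)$ number of links. Up to a fixed time, the number of nonzero entries is therefore bounded in probability as $N\to\infty$. With probability tending to one, $d$ stays below $\delta$ and no update has two nonzero terms.

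The nonzero entries thus converge in law to a branching process. Each individual has one child by the first move and a Poisson number, of mean two, by the second. If $\omega$ ends at time $t$, Fatou's lemma and (\ref{us}) give $2^{\#\omega}|u^\omega|^2\le C\rho^tu^2$. Since $t\ge|\omega|$, (F) follows.

\emph{Step 2: control of the distant sites.} Assume (F) at a coupling $\epsilon_0\in(0,1]$, and first take $\epsilon=\epsilon_0$, $p=1$. Let $L\ge1$ bound all $|g_t'|$. Choose an even $k\ge6$ with $3L\rho^{k-1}<1$, where $\rho$ is the constant in (F). Define
\[
V_t(u)=\sum_\omega 2^{\#\omega}(u^\omega)^k ,
\]
where the sum includes the empty word. Words of length $j$ have total weight $3^j$. So the series and its derivative converge uniformly, and
\begin{gather}
u^k\le V_t(u)\le Cu^k,\qquad |V_t'(u)|\le C|u|^{k-1},\label{Vb}\\
V_t(u)=u^k+V_{t+1}(g_t(u))+2V_{t+n}(\epsilon u/2).\label{Vid}
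\end{gather}

Let $X_1,X_2,X_3$ be the three terms on the right of (\ref{dev}). They and their sum lie in $J_{t+1}$. The mean value theorem, applied between the sum and the term of largest modulus, gives
\[
V_{t+1}(X_1+X_2+X_3)\le\sum_jV_{t+1}(X_j)+C\sum_{j\ne l}|X_j|^{k-1}|X_l| .
\]
For a uniformly chosen site, the $X_j$ are independent given the past. By H\"older's and Young's inequalities, the last term has mean at most
$CM_k^{1-1/k}d_t\le\frac14M_k+Cd_t^k$. Put
\[
\V_t=\av{V_t(u_t)}+\sum_{j=1}^{\tau}\Big[2\av{V_{t-j+n}(\epsilon u_{t-j}/2)}+\Big(1-\frac jn\Big)\av{u_{t-j}^k}\Big]\asymp M_k(t).
\]
Apart from the cross terms just estimated, the bound for $\E_t\V_{t+1}-\V_t$ telescopes to $-M_k(t)$ by (\ref{Vid}). So $\E_t\V_{t+1}\le\V_t-\frac34M_k+Cd_t^k$.

Keep this $\V$ and vary the parameters. By (\ref{Vb}), unrewired sites add at most $C(1-p)M_k$, and a change of coupling adds at most $C|\epsilon-\epsilon_0|M_k$. Hence, for all histories and all $(\epsilon,p)$ near $(\epsilon_0,1)$,
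\begin{equation}\label{tail}
\E_t\V_{t+1}\le\V_t-\tfrac12M_k(t)+Cd_t^k .
\end{equation}

\emph{Step 3: sufficiency.} Assume (\ref{tail}), (L) and $R<1$. Let $Q_t$ be the sum $\sum_{j\ge0}\E_td_{t+j}^2$ for the linearized network started from the current history. It is a quadratic form in that history, and $d_t^2\le Q_t\le Cd_t^2$ by Theorem~\ref{lin}. A linear step lowers its expectation by $d_t^2$. The true step differs from the linear one by a vector of mean square at most $CM_4$. Therefore
\[
\E_tQ_{t+1}\le Q_t-d_t^2+Cd_tM_4^{1/2}+CM_4\le Q_t-\tfrac12d_t^2+CM_4 .
\]
For each $h>0$ we have $M_4\le h^2d_t^2+h^{4-k}M_k$. Take $h$ small and then $K$ large. The function $\mathcal L_t=Q_t+K\V_t$ satisfies $d_t^2\le\mathcal L_t\le Cd_t^2$ and
\[
\E_t\mathcal L_{t+1}\le\mathcal L_t-\tfrac14d_t^2+Cd_t^k\le\rho\mathcal L_t\qquad\text{when } d_t\le\delta,
\]
for a small $\delta$ independent of $N$. Iteration gives (\ref{us}).

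\emph{Step 4: the escape probability.} Given the past, the $u_{t+1}(i)$ are independent and bounded. Hoeffding's inequality applies to $\V_{t+1}$. The norm $Q_{t+1}^{1/2}$ is convex in these variables, with Lipschitz constant $CN^{-1/2}$. A convex $1$-Lipschitz function of independent variables in $[0,1]$ exceeds its mean by $r$ with probability at most $e^{-r^2/2}$ (Ref.~\onlinecite{blm}, Theorem 6.10). So, if $\mathcal L_t\le\delta^2$, the conditional probability of $\mathcal L_{t+1}>\delta^2$ is at most $2e^{-cN}$.

Let $\mathcal L_0\le\delta^2$. By this bound and Markov's inequality, $\mathcal L$ first exceeds $\delta^2$ at time $t$ with probability at most $\min(2e^{-cN},\rho^t)$. The sum over $t$ is at most $Ce^{-cN}$, with a smaller $c$. When there is no exit, we apply (\ref{us}), Markov's inequality and $\max_i|u_t(i)|\le\sqrt{nN}\,d_t$. This proves the first main result.

\begin{theorem}\label{stab}
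(a) For $p=1$ the orbit is uniformly stable if and only if (L) and (F) hold and $\sigma<0$.

(b) Suppose (F) holds on a compact set of couplings in $(0,1]$. There is $p_0<1$ such that, for $\epsilon<1$ in this set and $p\ge p_0$, the orbit is uniformly stable if and only if (L) holds and $R<1$.

(c) In these stable cases there is $\delta_0>0$, independent of $N$, such that each history with $d_0\le\delta_0$ converges to the orbit with probability at least $1-Ce^{-cN}$. With probability at least $1-C/N$, every site is within $1/N$ of the orbit for all $t\ge C\log N$.
\end{theorem}

\subsection{Analysis of the Transition}

We now take $p=1$, $\Lambda>1$ and study the unstable side. Consider the equation for probability laws
\begin{equation}\label{kin}
U_{t+1}\overset{\rm law}{=}g_t(U_t)+\frac{\epsilon}{2}\big(U'_{t-\tau}+U''_{t-\tau}\big),
\end{equation}
where the three variables on the right are independent and primes denote copies. It is a delayed nonlinear relative of Kac's kinetic equation~\cite{kac}. A state consists of a phase and $n$ consecutive laws. The state space is compact in the Wasserstein distance, and the evolution is jointly continuous in the state and $\epsilon$. The quantities $m_t,v_t,M_r,d_t,D_t,\V_t$ are defined with expectations in place of site averages. Inequality (\ref{tail}) holds for (\ref{kin}) by the same proof.

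Given the past of the finite network, the $u_{t+1}(i)$ are independent. The average of their laws is the right side of (\ref{kin}), evaluated at the empirical laws. Fix $\zeta>0$ and apply Hoeffding's inequality to a finite net of $1$-Lipschitz test functions. A union bound over time gives:
\begin{quote}
(P) With probability at least $1-Ce^{-cN}$, the empirical laws obey (\ref{kin}) with error at most $\zeta$ per step until time $e^{cN}$.
\end{quote}
Here $C,c$ depend on $\zeta$. We call such a sequence a $\zeta$-pseudo-orbit.

\emph{Step 1: growth of the error.} Let $\sigma>0$. We claim that there are $\delta_*>0$ and $\lambda_*>1$ such that orbits of (\ref{kin}) satisfy
\begin{equation}\label{grow}
D_t\ge c\lambda_*^tD_0\qquad\text{if } d_0,\dots,d_{t-1}\le\delta_* .
\end{equation}
The variance may be carried by rare large deviations, so we truncate it.

Choose $0<a'<\min(a,1)$ with $\lambda_0=a'^2+\epsilon^2/2>1$, and note that $\lambda_0<3/2$. Choose $r>0$ with $|g_t'|\ge a'$ on $[-2r,2r]$. Put $\psi(x)=1-e^{-x^2/h^2}$, with $h$ so small that $\psi(\epsilon r/2)\ge3/4$. Concavity in $x^2$ gives $\psi(\lambda x)\ge\lambda^2\psi(x)$ for $0\le\lambda\le1$.

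Let $\Delta_t=U_t-U_t'$ and $A_t=g_t(U_t)-g_t(U_t')$. The inequality
\[
\psi(A_t)+2\psi(\epsilon\Delta_t/2)\ge\lambda_0\psi(\Delta_t)
\]
holds if $|U_t|,|U_t'|\le2r$. It also holds if $|\Delta_t|\ge r$. In the remaining case both variables exceed $r$ in modulus. For $|m_t|\le r/2$ this has probability at most $Cv_t^2$, by Chebyshev's inequality.

Next, $\psi(x)$ is a Gaussian average of $1-\cos(yx)$ over $y$. For a symmetric variable $X$ we have $0\le1-\E e^{iyX}\le y^2\E X^2/2$. So independent symmetric variables satisfy
$\E\psi(X+X')\ge\E\psi(X)+\E\psi(X')-C\,\E X^2\,\E X'^2$.
With $B_t=2\E\psi(\epsilon\Delta_t/2)$, we conclude that
\[
\E\psi(\Delta_{t+1})\ge\E\psi(A_t)+B_{t-\tau}-CD_t^2,\qquad
\E\psi(A_t)+B_t\ge\lambda_0\E\psi(\Delta_t)-CD_t^2 .
\]
Put $\lambda=\lambda_0^{1/n}$ and $\Psi_t=\E\psi(\Delta_t)+\sum_{j=1}^\tau\lambda^{j-n}B_{t-j}$. Then $\Psi_{t+1}\ge\lambda\Psi_t-CD_t^2$. All variables are bounded, so $\Psi_t\asymp D_t$. Since $D_t\le d_t^2$, (\ref{grow}) follows for small $\delta_*$.

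\emph{Step 2: the amplitude equation.} From now on assume (L) and (F) at $\epsilon_c$, and let $\epsilon$ be near $\epsilon_c$. Fix a small $\delta_1$ independent of $\epsilon$. A \emph{past orbit} is an orbit of (\ref{kin}), defined for all $t\le0$, with $d_t\le\delta_1$ throughout. The estimates in this step concern past orbits and are uniform in $\epsilon$.

Put $E_t=\sup_{j\ge0}\alpha^jd_{t-j}^2$, with a fixed $\alpha<1$, and $\iota_t=|\sigma|+E_t^{1/2}$. Then $E_{t-j}\le\alpha^{-j}E_t$. We use the following principle repeatedly. If a bounded sequence obeys an exponentially stable linear recursion with forcing $O(E_t^r)$, $r\le k/2$, then it is itself $O(E_t^r)$. This follows by variation of constants from $t=-\infty$, once $\alpha^{k/2}$ exceeds the decay factors of the finitely many recursions below. Factors $|\sigma|$ in the forcing carry through.

Applied to (\ref{tail}), the principle gives $M_k=O(E_t^{k/2})$. Hence $M_r=O(E_t^{r/2})$ for $r\le k$. The mean obeys $m_{t+1}=a_tm_t+\epsilon m_{t-\tau}+O(E_t)$, so $m_t=O(E_t)$ by (L).

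Let $\kappa_t$ and $\tilde\kappa_t$ be the third and fourth cumulants of $U_t$. Up to $O(E_t^{5/2})$,
\[
\E U_t^2=v_t+m_t^2,\qquad \E U_t^3=\kappa_t+3m_tv_t,\qquad \E U_t^4=\tilde\kappa_t+3v_t^2 .
\]
Cumulants of independent terms add. Expanding $g_t$ gives
\[
\tilde\kappa_{t+1}=a^4\tilde\kappa_t+\tfrac18\epsilon^4\tilde\kappa_{t-\tau}+O(E_t^{5/2}).
\]
At $\epsilon_c$ we have $a^2+2(\epsilon/2)^2=1$, so $a^r+2(\epsilon/2)^r<1$ nearby for $r=3,4$. Hence $\tilde\kappa_t=O(E_t^{5/2})$. The same expansion now gives
\begin{align}
m_{t+1}&=a_tm_t+\epsilon m_{t-\tau}+\beta_tv_t+O(E_t^{3/2}),\label{m}\\
\kappa_{t+1}&=a_t^3\kappa_t+\tfrac14\epsilon^3\kappa_{t-\tau}+6a^2\beta_tv_t^2+O(E_t^{5/2}),\label{k}\\
v_{t+1}&=a^2v_t+\tfrac12\epsilon^2v_{t-\tau}+4a_t\beta_tm_tv_t+2a_t\beta_t\kappa_t
+(2\beta_t^2+6a_t\gamma_t)v_t^2+O(E_t^{5/2}).\label{v}
\end{align}
In particular $\kappa_t=O(E_t^2)$, and
\[
v_{t+1}-v_t=-\tfrac12\epsilon^2(v_t-v_{t-\tau})+O(\iota_tE_t).
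\]
This is a recursion for the increments of $v$. Its characteristic polynomial is
$[z^n-(1-\epsilon^2/2)z^{n-1}-\epsilon^2/2]/(z-1)$.
By the triangle inequality, the numerator has no zero in $|z|\ge1$ except the simple zero $z=1$. So $v_t-v_{t-1}=O(\iota_tE_t)$, and $d_t^2=v_t+O(\iota_tE_t)$. Summing increments gives, for all $j\ge0$,
\[
\alpha^jd_{t-j}^2\le v_t+\frac{C(|\sigma|+\delta_1)}{1-\alpha}E_t .
\]
For small $|\sigma|$ and $\delta_1$ it follows that $E_t\le2v_t$. Thus $E_t\asymp v_t\asymp D_t$.

Let $\mu_t,\nu_t$ be the $q$-periodic solutions of
\begin{equation}\label{munu}
(1-\epsilon)\mu_{t+1}=a_t\mu_t+\beta_t,\qquad
(1-\epsilon^3/4)\nu_{t+1}=a_t^3\nu_t+6a^2\beta_t .
\end{equation}
They exist and are unique because $q$ divides $n$ and the linear parts of (\ref{m}), (\ref{k}) are stable. The differences $m_t-\mu_tv_t$ and $\kappa_t-\nu_tv_t^2$ obey those linear recursions with forcing $O(\iota_tE_t)$ and $O(\iota_tE_t^2)$. So they have these orders. Define, at $\epsilon=\epsilon_c$,
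\begin{equation}\label{ell}
\ell_t=4a_t\beta_t\mu_t+2a_t\beta_t\nu_t+2\beta_t^2+6a_t\gamma_t,\qquad \ell=\frac1q\sum_{t=0}^{q-1}\ell_t .
\end{equation}
Evaluating $\ell_t$ at $\epsilon$ would change it by $O(|\sigma|)$.

Put $Z=1+\tau\epsilon^2/2$ and $S_t=Z^{-1}\big(v_t+\frac12\epsilon^2\sum_{j=1}^\tau v_{t-j}\big)=v_t(1+O(\iota_t))$. Equation (\ref{v}) becomes $Z(S_{t+1}-S_t)=\sigma v_t+\ell_tv_t^2+O(\iota_tv_t^2)$. Summing over one period gives the amplitude equation
\begin{equation}\label{amp}
S_t-S_{t-q}=\frac qZ\,S_t\Big[\sigma+\ell S_t+O\big((|\sigma|+S_t^{1/2})(|\sigma|+S_t)\big)\Big].
\end{equation}

\emph{Step 3: classification of past orbits.} Assume $\ell\neq0$, and decrease $\delta_1$ and $|\sigma|$ if necessary. We read (\ref{amp}) backward in time.

(i) Let $\ell<0$ and $\sigma=0$. Then $S_{t-q}\ge S_t+cS_t^2$. Boundedness forces $S\equiv0$, and so $d\equiv0$.

(ii) Let $\ell<0$ and $\sigma>0$, and take a large constant $K$. The bracket in (\ref{amp}) is at most $-\sigma^{3/2}$ when $S_t\ge\sigma/|\ell|+K\sigma^{3/2}$. Then $S$ would grow without bound in the past. The bracket is at least $\sigma^{3/2}$ when $S_t\le\sigma/|\ell|-K\sigma^{3/2}$. Then $S$ would tend to zero in the past. So every past orbit with $\inf D_t>0$ has $|v_0-\sigma/|\ell||\le C_1\sigma^{3/2}$, for a fixed constant $C_1$.

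(iii) Let $\ell>0$ and $\sigma>0$. The bracket is at least $\sigma/2$, so no past orbit has $\inf D_t>0$.

\emph{Step 4: return to the finite network.} We use compactness arguments of the kind familiar from Conley's theory of attractors~\cite{conley}.

First let $\ell<0$. There are $\delta_0,\zeta_0>0$ such that, for all $\epsilon$ near $\epsilon_c$, each $\zeta_0$-pseudo-orbit with $d_0\le\delta_0$ stays in $d\le\delta_1$. Otherwise take counterexamples with $d_0\to0$, $\zeta\to0$ and $\epsilon\to\epsilon_c$. Their exit times tend to infinity by continuity. Shift the last time before exit to zero and pass to a subsequence. The limit is a past orbit at $\epsilon_c$ whose next state has $d\ge\delta_1$. This contradicts (i).

Next fix $\sigma>0$ and $\eta>0$, with either sign of $\ell$. We show that $D$ stays away from zero. Independence in (\ref{kin}) gives $v_{t+1}\ge\frac12\epsilon^2v_{t-\tau}$, so $D_{t+1}\ge\frac12\epsilon^2D_t$. By (L), with $\delta_1$ small, there is $T_1$ such that all orbits with $D_0=0$ and $d_0\le\delta_1$ have $d_t\le\delta_*/2$ for $t\ge T_1$. With the constants of (\ref{grow}), choose $T_2$ so that
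\[
c\lambda_*^{T_2-T_1}(\epsilon^2/2)^{T_1}\ge2 .
\]
By uniform continuity there is $\eta_0>0$ such that $D_0\le\eta_0$ and $d_0\le\delta_1$ imply $d_t\le\delta_*$ on $[T_1,T_2]$. So every orbit with $d_0\le\delta_1$ satisfies
\[
D_{T_2}\ge\min\big(2D_0,\ (\epsilon^2/2)^{T_2}\eta_0\big).
\]
Put $\eta_1=\min(\eta,\frac12(\epsilon^2/2)^{T_2}\eta_0)$. For small $\zeta$, a $\zeta$-pseudo-orbit with $D_0\ge\eta$ then has $D\ge\eta_1$ at all multiples of $T_2$, while it stays in $d\le\delta_1$. Between these times it has $D\ge\frac12(\epsilon^2/2)^{T_2}\eta_1$.

Finally, take a sequence of such pseudo-orbits with $\zeta\to0$, staying in $d\le\delta_1$ for times that tend to infinity. Shift their final times to zero. Any subsequential limit is a past orbit with $\inf D_t>0$. For $\ell>0$ this is impossible by (iii). For $\ell<0$, (ii) shows that there are $\zeta$ and $T$ for which $|v_t-\sigma/|\ell||\le2C_1\sigma^{3/2}$ at all $t\ge T$. Combining these facts and (\ref{grow}) with (P), we obtain the second main result.

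\begin{theorem}\label{trans}
Let $p=1$, $\Lambda>1$, $\epsilon<\epsilon_c$ and $D_0\ge\eta>0$. Each conclusion below holds for the network (\ref{cml}) with probability at least $1-Ce^{-cN}$. The constants $T,C,c$ depend on $\epsilon$ and $\eta$ but not on $N$ or the history.

(a) We have $d_t>\delta_*/2$ for some $t\le T$, where $\delta_*$ does not depend on $\eta$ or $N$.

Assume further that (L) and (F) hold at $\epsilon_c$ and that $\epsilon$ is close to $\epsilon_c$. There are $\delta_0,\delta_1,C_1$, independent of $\epsilon$, $\eta$ and $N$, with the following properties.

(b) If $\ell<0$, the transition is continuous. When $d_0\le\delta_0$,
\[
\Big|v_t-\frac{\sigma}{|\ell|}\Big|\le2C_1\sigma^{3/2}\qquad\text{for all } T\le t\le e^{cN}.
\]

(c) If $\ell>0$, the transition is discontinuous, in the sense that $d_t>\delta_1$ for some $t\le T$.
\end{theorem}

\subsection{Results for the Logistic Map}

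The affine change $z=2-4x$ preserves the form of (\ref{cml}) and turns $4x(1-x)$ into $z^2-2$ on $[-2,2]$. The fixed point $x=3/4$ becomes $s=-1$. The period-2 orbit becomes $s_0=1/\varphi$, $s_1=-\varphi$, where $\varphi=(1+\sqrt5)/2$. Both have $\Lambda=2$, so (\ref{ec}) gives $\epsilon_c=(8-\sqrt{10})/9$. We treat the period-2 orbit with $\tau=1$ and the fixed point with $\tau=0$ or $2$. In all three cases $\varsigma=-1$.

\emph{Condition (L).} The roots of $X^n-aX^{n-1}+\epsilon$, with $a=2(1-\epsilon)$, must lie in the open unit disc. For $n=1,2$ this means $a<1+\epsilon$. For $n=3$ the Jury test adds $a\epsilon<1-\epsilon^2$, which always holds. So (L) holds exactly when $\epsilon>1/3$.

\emph{Condition (F).} In the variable $y=z-s_t$, the first move is $y\mapsto2(1-\epsilon)G_t(y)$, where $G_t(y)=s_ty+y^2/2$. Put $c_t=1/4$ for the fixed point and $c_t=-s_t/2$ for the period-2 orbit. In both cases $s_tc_{t+1}=c_t+1/(2s_t)$. For $|z|\le2$ we have $0<1+c_ty<2$ if $s_t=-1$ or $1/\varphi$, and $0<1+c_ty<4$ if $s_t=-\varphi$.

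Define $\Phi_t(y)=|y|/(1+c_ty)$ and $X=-y/(2s_t)$. When $G_t(y)\ne0$, direct substitution gives
\[
\frac{|s_ty|}{\Phi_{t+1}(G_t(y))}=\Big|1+c_ty+\frac{X^2}{1-X}\Big| .
\]
The right side is at least $1+c_ty$. This is clear for $X<1$. For $X>1$ we need $X^2/(X-1)\ge2(1+c_ty)$. The left side is always at least $4$, which settles $s_t=-1$ and $s_t=1/\varphi$. For $s_t=-\varphi$ we have $X\le\sqrt5/2<9/8$, so the left side exceeds $8$.

Hence $\Phi_{t+1}(G_t(y))\le|s_t|\Phi_t(y)$. Also $\Phi_t(\lambda y)\le\frac{4\lambda}{1+3\lambda}\Phi_t(y)$ for $0\le\lambda<1$. Since $w_{t+1}=|s_t|w_t$, both moves contract $\Phi_t/w_t\asymp|y|$ by a fixed factor when $\epsilon>1/2$. So (F) holds for $1/2<\epsilon\le1$.

We may thus apply Theorem~\ref{stab}(b) on $[0.51,1]$. For smaller $\epsilon$, note that $\Gamma_j(y)$ is a polynomial in $y$ with nonnegative coefficients. So $\Gamma_j(y)^2+\Gamma_j(-y)^2\ge2a^{2j}$, and $R\ge\frac12p\epsilon^2\sum_ja^{2j}$. This exceeds one when $\epsilon\le0.51$ and $p\ge1/2$. Uniform stability then fails, since $R<1$ was shown to be necessary for every $p$.

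\emph{The coefficient $\ell$.} Put $b=1-\epsilon_c$ and $\chi=8b^3/(1-\epsilon_c^3/4)\approx0.8233$. Here $\gamma_t=0$. For the fixed point, $a_t=-2b$, $\beta_t=b$, $\mu_t=1/3$ and $\nu_t=3\chi/(1+\chi)$. Thus
\[
\ell=-b^2\Big(\frac23+\frac{12\chi}{1+\chi}\Big)\approx-1.3015 .
\]
For the period-2 orbit, $(a_0,a_1)=(2b,-2b)$, $(\beta_0,\beta_1)=(b\varphi,b\varphi^{-2})$ and $w_1=1/\varphi$. Equations (\ref{munu}) give
\[
\mu_0=\frac{\varphi^{-2}-2\varphi}5,\quad \mu_1=\frac{\varphi+2\varphi^{-2}}5,\quad
\nu_0=\frac{3\chi(\varphi^{-2}-\chi\varphi)}{1+\chi^2},\quad
\nu_1=\frac{3\chi(\varphi+\chi\varphi^{-2})}{1+\chi^2}.
\]
Using $\varphi^2+\varphi^{-4}=5-\sqrt5$, we find
\[
\ell=-(5-\sqrt5)\,b^2\Big(\frac35+\frac{6\chi^2}{1+\chi^2}\Big)\approx-1.7876 .
\]
Both exact expressions are negative. Finally, $\sigma=\sqrt{10}\,(\epsilon_c-\epsilon)+\frac92(\epsilon_c-\epsilon)^2$, and the spatial variance of $x_t$ is $w_t^2v_t/16$. We arrive at the following.

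\begin{theorem}\label{logi}
Let $f(x)=4x(1-x)$. Consider the period-2 orbit with $\tau=1$, or the fixed point $3/4$ with $\tau=0$ or $2$.

(a) There is $p_0<1$ such that, for all $p\ge p_0$ and $0<\epsilon<1$, the orbit is uniformly stable if and only if $R<1$. For $p=1$ the stability range is exactly
\[
\frac{8-\sqrt{10}}9<\epsilon<1 .
\]
Theorem~\ref{stab}(c) applies throughout this range, and Theorem~\ref{trans}(a) applies to every $\epsilon<\epsilon_c$.

(b) For $p=1$ the transition is continuous. In the sense of Theorem~\ref{trans}(b), the spatial variance of $x_t$ is
\[
\frac{\sqrt{10}\,w_t^2}{16|\ell|}\,(\epsilon_c-\epsilon)+O\big((\epsilon_c-\epsilon)^{3/2}\big).
\]
To four decimals the coefficient is $0.1106$ at the phase $x\approx0.3455$, $0.0422$ at the phase $x\approx0.9045$, and $0.1519$ at the fixed point.
\end{theorem}

We can compare this with Ref.~\onlinecite{nag}. The period-2 multiplier is exactly $-4$, so (\ref{mf}) gives $1/2$ at $p=1$. The figure $0.5058$ printed there comes from the value $-4.096$. For the lattice size $N=100$ used there, Theorem~\ref{lin} gives $4(1-\epsilon)^2+0.495\,\epsilon^2<1$, with threshold $0.5371$. Both this and $\epsilon_c$ are within $0.003$ of the reported onset $0.535$.

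\section{\label{concl}Conclusion}

We have determined when a synchronized periodic orbit of a fully rewired network of delay coupled maps is stable uniformly in the network size. The orbit must be stable against spatially constant perturbations. The cascade launched by one displaced site must die out. The inequality $(1-\epsilon)^2\Lambda^2+\epsilon^2/2<1$ must hold. Averaging the network misses the term $\epsilon^2/2$, and linearization misses the cascade condition. For the logistic map the threshold is $(8-\sqrt{10})/9$. Above it, nearby states synchronize in a time of order $\log N$. Just below it, the variance is proportional to the distance from the threshold and keeps that value for an exponentially long time.

Some questions remain open. We have not estimated $p_0$. For $p<p_0$ the condition $R<1$, together with (L), is exact for the linearized network and necessary for uniform stability, but we have not shown it to be sufficient for the nonlinear network. Our results concern a neighborhood of a periodic orbit whose size does not depend on $N$. They do not address the global basin, or the synchronized chaos reported in Ref.~\onlinecite{nag} for $\tau>2$.

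\end{document}
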